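# Radiatively stable seesaw induced electroweak scale and sub-eV neutrino masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the seesaw relations $\Lambda_{EW}\sim\Lambda_I^2/\Lambda_U$ and $m_\nu\sim\Lambda_I^4/\Lambda_U^3$, proposed at tree level by Atwood, Bar-Shalom and Soni, can survive quantum corrections. We prove that, in any renormalizable theory with independent couplings, a vanishing Higgs mass term is stable only if the light and heavy scalars share no quartic or cubic vertex, no gauge boson and no fermion. They may only mix bilinearly, through gauge singlets. For singlet extensions of the Standard Model these conditions are also sufficient. We then construct models whose only mass parameters are $\Lambda_U$ and $\Lambda_I$ and in which both seesaw relations hold to all orders in perturbation theory. The Higgs mass needs no counterterm, and no dimensionless coupling has to decrease as the hierarchy grows. The neutrinos can be Majorana or Dirac. A weak-scale singlet scalar is unavoidable, and the power $\Lambda_I^2/\Lambda_U$ is the lowest that a stable seesaw of this type can produce.

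## 1. Introduction

The electroweak (EW) scale lies far below the scales of unification and gravity, and the neutrino masses lie below the EW scale by a similar factor. Atwood, Bar-Shalom and Soni (ABS) [1], developing an idea of Calmet [2], traced both gaps to an ultra-high scale $\Lambda_U$ and an intermediate scale $\Lambda_I$. With $\epsilon\equiv\Lambda_I/\Lambda_U$, they found

$$\Lambda_{EW}\equiv\frac{\Lambda_I^2}{\Lambda_U}=\epsilon^2\Lambda_U ,\qquad m_\nu\sim\frac{\Lambda_I^4}{\Lambda_U^3}=\epsilon^2\Lambda_{EW}. \tag{1}$$

These are tree-level results. As in unified theories [3], loops of heavy fields generate a Higgs mass far above $\Lambda_{EW}$, and ABS left its stabilization to an unspecified completion.

Later versions of this "bosonic seesaw" invoke supersymmetry [4], or bring the heavy partner down to the multi-TeV range [5]. More generally, one can take the view that only physical thresholds should count in judging naturalness [6]. Heavy fields of mass $M$ are then known to be harmless if their coupling to the Higgs boson is small enough. Quartic couplings must be below about $m_h^2/M^2$ and Yukawa couplings below about $m_h/M$ [7], while a cubic coupling must itself be of TeV size [8]. For the type I neutrino seesaw this implies $M\lesssim10^7$ GeV [9], the range in which neutrino loops can generate the Higgs mass [10]. The realistic models of [7–10] thus contain either a very small dimensionless coupling or a weak-scale input. The aim of [1] was to have neither.

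The closest precedent for our approach is an observation of Pilaftsis [11]. He considered two scalars with a global U(1) symmetry, coupled only by a bilinear term. He noted that a vanishing mass for one of them and a vanishing mixed quartic coupling are preserved to all orders. He also noted that this fails if the U(1) is gauged or if the two scalars share fermions.

In this paper we prove that such a structure is the only possible one, for arbitrary field content and gauge group. We then use it to obtain Eq. (1) in complete extensions of the Standard Model (SM), controlling the finite threshold corrections as well as the divergences at every loop order. The inputs are those of [1]: two high scales, ordinary dimensionless couplings, and light scalars with no mass term of their own. To our knowledge, neither the general necessity theorem nor a radiatively stable realization of Eq. (1) from these inputs has been given before.

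Our statements concern renormalizable perturbation theory in dimensional regularization, and so address the sensitivity of the Higgs mass to physical heavy particles. We do not address a hard cutoff, Landau poles or quantum gravity. The ratio $\epsilon$ remains an input, although a technically natural one.

Section 2 derives the conditions for stability and presents a model that meets them. Section 3 treats neutrino masses, Section 4 discusses the embedding in a larger theory, and Section 5 summarizes.

## 2. The seesaw Higgs mechanism beyond tree level

The CP-conserving potential of [1], for a doublet $\Phi$ and complex singlets $\varphi,\chi$, is

$$V=\lambda_1(|\Phi|^2-|\chi|^2)^2+\lambda_2(|\varphi|^2-\Lambda_U^2)^2+\lambda_3\big({\rm Re}\,\varphi^\dagger\chi-\Lambda_I^2\big)^2+\lambda_4\big({\rm Im}\,\varphi^\dagger\chi\big)^2 . \tag{2}$$

The two components of $\chi$ have squared masses $\lambda_{3,4}\Lambda_U^2$, each shifted by $-2\lambda_1|\Phi|^2$. Their loops give

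$$\delta m_\Phi^2=-\frac{\lambda_1\Lambda_U^2}{16\pi^2}\sum_{i=3,4}\lambda_i\Big(\ln\frac{\lambda_i\Lambda_U^2}{\mu^2}-1\Big). \tag{3}$$

For $\Lambda_U=10^{16}$ GeV this exceeds the tree-level result by about 26 orders of magnitude. We first find what is required to avoid such terms.

### 2.1 Necessary conditions

Consider a general renormalizable gauge theory with real scalars $\phi_a$ and Weyl fermions $\psi$:

$$-{\cal L}\supset V(\phi)+\Big[\tfrac12\psi^T(m+F_\phi)\psi+{\rm h.c.}\Big],\qquad F_\phi=Y_a\phi_a . \tag{4}$$

Let $\theta_A$ be the real antisymmetric gauge generators acting on the scalars, with the gauge couplings included. The gauge boson mass matrix is $(A_\phi)_{AB}=\theta_A\phi\cdot\theta_B\phi$.

By a *model* we mean a family of such theories in which $Y$, $m$ and the homogeneous parts $V_1,\dots,V_4$ of $V$ range independently over linear spaces of gauge-invariant couplings. We denote the space of allowed $V_k$ by ${\cal V}_k$. Any family defined by internal symmetries, by soft breaking, or by omitting selected terms is of this kind. Supersymmetry, which ties couplings of different types together, is not. A model is *closed* if its one-loop beta functions lie in the same spaces, so that it contains its own counterterms.

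Up to a constant, the one-loop beta function of the potential is [12]

$$16\pi^2\beta_V=\tfrac12{\rm Tr}(V'')^2-{\rm Tr}\big[(m+F_\phi)^\dagger(m+F_\phi)\big]^2+\tfrac32{\rm Tr}A_\phi^2+(\gamma\phi)\cdot V', \tag{5}$$

where $\gamma$ is independent of $V$. Since $V$ and $(Y,m)$ can be rescaled separately, each of the first three terms must by itself be an allowed potential in a closed model. Each homogeneous part of each term then lies in the corresponding ${\cal V}_k$.

We identify quadratic forms with symmetric matrices. Define the *heavy* space $U$ as the sum of the ranges of all positive semidefinite matrices in ${\cal V}_2$, and the *light* space as $L=U^\perp$. Adding finitely many of these matrices gives a positive semidefinite $P\in{\cal V}_2$ whose range is $U$. Since $P$ is gauge invariant, so are $U$ and $L$.

Any multiplet with its own mass term, of either sign, lies in $U$. If the model has no $\Phi^\dagger\Phi$ term, then $\Phi$ lies in $L$. The definition also implies

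$$Q\in{\cal V}_2,\quad Q\ge0\quad\Longrightarrow\quad Q(x)=0\ \text{ for all }x\in L. \tag{6}$$

In what follows $x\in L$ and $y\in U$.

*Quartic couplings.* Let $W=\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/24\in{\cal V}_4$. For $R\in{\cal V}_2$ write $\Delta_R=R_{ab}\partial_a\partial_b$. The quadratic part of ${\rm Tr}(W''+R)^2$ is $2\Delta_RW$, so $\Delta_R$ maps ${\cal V}_4$ into ${\cal V}_2$.

Now take $R=(\Delta_PW)''\in{\cal V}_2$ and apply $\Delta_P$ to ${\rm Tr}(W'')^2\in{\cal V}_4$. With subscripts on $W$ denoting derivatives,

$$\Delta_P{\rm Tr}(W'')^2=2\Delta_RW+2\sum_{e,f}P_{cd}\,W_{cef}W_{def}. \tag{7}$$

The left side and the first term on the right are in ${\cal V}_2$, and hence so is the last term. That term is non-negative, so by (6) it vanishes at $\phi=x$. Because $P$ is positive definite on $U$, this means $\lambda_{cefa}\,y_c\,x_a=0$ for all $e,f$. Therefore

$$W(x+y)=W(x)+W(y)\qquad\text{for every }W\in{\cal V}_4 . \tag{8}$$

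*Cubic couplings.* For $C\in{\cal V}_3$, the form ${\rm Tr}(C'')^2$ is non-negative and belongs to ${\cal V}_2$. By (6), $C''(x)=0$, so no cubic vertex has a light leg.

*Fermions.* Apply (8) to $W={\rm Tr}(F_\phi^\dagger F_\phi)^2$. The part of $W(x+y)$ that is quadratic in both $x$ and $y$ must vanish:

$${\rm Tr}\big(F_x^\dagger F_y+F_y^\dagger F_x\big)^2+2\,\|F_yF_x^\dagger\|^2=0 . \tag{9}$$

Both terms are non-negative, so $F_yF_x^\dagger=0$.

The quadratic part of the fermionic trace in (5), evaluated at $\phi=x$, is the left side of (9) with $F_y$ replaced by $m$. Equation (6) then gives $mF_x^\dagger=0$. The fermions that couple to light scalars span the ranges of the matrices $F_x^\dagger$. They therefore have no mass term and no coupling to a heavy scalar.

*Gauge bosons.* Apply (8) to $W={\rm Tr}A_\phi^2$. Since $A_{x+y}=A_x+A_y$,

$$0={\rm Tr}(A_xA_y)=\Big\|\sum_A\theta_Ax\otimes\theta_Ay\Big\|^2 . \tag{10}$$

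Thus no gauge boson is exchanged between a light and a heavy scalar.

Finally, let $B:U\to L$ be the off-diagonal block of an allowed mass matrix. It commutes with the $\theta_A$. Put $x=By$ in the vanishing tensor of (10), act with $B$ on the second factor, and contract the two factors. The result is $\sum_A|\theta_Ax|^2=0$, so $By$ is a gauge singlet. The same argument applies to $B^Tx$. We have proved the following.

**Result 1.** *In every closed model the potential has the form*

$$V=V_L(x)+V_U(y)+x^TBy . \tag{11}$$

*The mixing $B$ involves only gauge singlets, and $V_L$ has no cubic terms. Light and heavy scalars share no gauge boson and no fermion, and light scalars have no Yukawa coupling to a fermion with a mass term.*

Neither original model can therefore be completed to a closed model without a $\Phi^\dagger\Phi$ term. In Eq. (2), quartic couplings connect $\Phi$ to $\chi$ and $\chi$ to $\varphi$. In Calmet's model the fields that mix are doublets.

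A linear or quadratic term in $V_L$ would bring an input scale into the light potential without any suppression by $\Lambda_U$. A seesaw model has no such terms, and two further consequences follow.

First, the light potential then learns about the high scales at tree level only through $B$. Since $\Phi$ cannot appear in $B$, **the light sector must contain a singlet scalar**. A stable seesaw of this type cannot have just the SM at low energies.

Second, let ${\cal M}$ be the Hessian of $V_U$ at its minimum, with $0<{\cal M}\le\Lambda_U^2$. Eliminating the heavy fields gives the light fields the mass matrix

$$-B{\cal M}^{-1}B^T\le-BB^T/\Lambda_U^2 . \tag{12}$$

If $\|B\|\ge\Lambda_I^2$, this has an eigenvalue at or below $-\Lambda_I^4/\Lambda_U^2$. No arrangement of heavy fields can lower the scale of the light potential to, say, $\Lambda_I^3/\Lambda_U^2$.

### 2.2 Sufficient conditions

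Suppose now that the fields form two sectors coupled only by $x^TBy$, and that the light sector contains no dimensionful parameter. The following argument is the general form of the observation in [11].

Treat $B$ as a two-point vertex. Each line of a graph is light or heavy, and its type changes only at $B$. In a one-particle irreducible loop graph every internal line lies on a closed loop, and along a closed loop the type changes an even number of times. Such a graph therefore contains either no $B$ vertex or at least two.

Two insertions of $B$ carry mass dimension four. A graph containing them has a negative superficial degree of divergence unless it has no external legs. Hence, apart from the vacuum energy, the counterterms are exactly those of the two isolated sectors, and $B$ runs only through field renormalization. The isolated light sector has no scale and needs no dimensionful counterterm.

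Now let all fields beyond the SM be gauge singlets, as in Eq. (2), and let $\Phi$ be light. Then $U$ consists of singlets. Since the SM fermions are chiral, $m$ and $F_y$ involve only singlet fermions, and by Result 1 these do not couple to $L$. The conditions of Result 1 thus separate the theory into two sectors of the kind just considered.

**Result 2.** *For singlet extensions of the SM with no linear or quadratic terms in $V_L$, the conditions of Result 1 are sufficient as well as necessary. When they hold, no mass counterterm for the light scalars is required at any order.*

With additional charged fields, Result 1 remains necessary, but higher loops can impose more conditions.

### 2.3 The soft seesaw model

The absence of a counterterm does not yet bound the finite corrections. Linear terms in the light fields are particularly dangerous, and we will control them with discrete symmetries.

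The light sector consists of the SM, two real singlets $s,\sigma$, and three generations of singlet Weyl fermions $N,n$. It has a parity $P_s$ and a lepton symmetry $Z_4$, under which the quarks are neutral:

| | $\Phi$ | $s$ | $\sigma$ | $\ell$ | $e^c$ | $N$ | $n$ |
|---|---|---|---|---|---|---|---|
| $P_s$ | $+$ | $-$ | $+$ | $+$ | $+$ | $+$ | $-$ |
| $Z_4$ | $1$ | $1$ | $-1$ | $i$ | $-i$ | $-i$ | $i$ |

We include all invariant terms of dimension four. With $h^2=2\Phi^\dagger\Phi$, and choosing the coefficient of $h^2s^2$ negative, the potential is

$$V_L=\frac\lambda4(h^2-r^2s^2)^2+\frac{\lambda_s}4s^4+\frac{\lambda_\sigma}4\sigma^4+\frac12\sigma^2(\kappa_1s^2+\kappa_2h^2). \tag{13}$$

The heavy sector contains two real singlets $S$ and $\Sigma$, with separate parities $P_S$ and $P_\Sigma$ and any non-negative invariant quartic potential $W_U$. The full potential is

$$V=V_L+\tfrac12M_S^2S^2+\tfrac12M_\Sigma^2\Sigma^2+W_U+a\,sS+b\,S\Sigma+c\,\Sigma\sigma , \tag{14}$$

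where

$$M_S,\,M_\Sigma\sim\Lambda_U,\qquad a,\,b,\,c\sim\Lambda_I^2 .$$

The model is closed to all orders by Section 2.2. Each of $a,b,c$ restores a symmetry when it vanishes, and each is multiplicatively renormalized.

To find the vacuum, measure the light fields in units of $\Lambda_{EW}$ and the heavy ones in units of $\epsilon^2\Lambda_{EW}$. Then $W_U$ is of relative order $\epsilon^8$, and $S,\Sigma$ can be eliminated by completing the square. Up to relative corrections of order $\epsilon^4$,

$$V_{\rm eff}=V_L-\tfrac12m_1^2s^2-\tfrac12m_2^2\sigma^2+m_{12}^2\,s\sigma , \tag{15}$$

$$m_1^2=\frac{a^2}{M_S^2},\qquad m_2^2=\frac{c^2}{M_\Sigma^2},\qquad m_{12}^2=\frac{abc}{M_S^2M_\Sigma^2}. \tag{16}$$

Thus $m_{1,2}^2\sim\Lambda_{EW}^2$, while $m_{12}^2\sim\epsilon^2\Lambda_{EW}^2$.

First neglect $m_{12}^2$, and set $w^2=m_1^2/\lambda_s$ and $X=s^2-w^2$. Up to a constant,

$$V_{\rm eff}=\frac\lambda4(h^2-r^2s^2)^2+\frac14\big(\lambda_sX^2+2\kappa_1X\sigma^2+\lambda_\sigma\sigma^4\big)+\frac12\big(\kappa_1w^2-m_2^2+\kappa_2h^2\big)\sigma^2 . \tag{17}$$

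We work in the open region

$$\lambda,\ \lambda_s,\ \lambda_\sigma,\ \kappa_2>0,\qquad \kappa_1^2<\lambda_s\lambda_\sigma,\qquad \kappa_1w^2>m_2^2 . \tag{18}$$

There each of the three terms of (17) is non-negative. Up to symmetries, the global minimum is at $\sigma=0$ and

$$\langle s\rangle=w=\frac{|a|}{\sqrt{\lambda_s}\,M_S},\qquad \langle h\rangle=v=rw\sim\frac{\Lambda_I^2}{\Lambda_U}. \tag{19}$$

The singlet undergoes the seesaw and passes its condensate to the doublet through an ordinary Higgs portal [13].

The $(h,s)$ mass matrix has the entries $2\lambda v^2$, $-2\lambda rv^2$ and $2\lambda r^2v^2+2\lambda_sw^2$, and is positive definite. The remaining scalar has

$$m_\sigma^2=\kappa_1w^2+\kappa_2v^2-m_2^2>0 .$$

The minimum is therefore non-degenerate apart from the gauge directions, and it persists under small perturbations. Restoring $m_{12}^2$ gives

$$\langle\sigma\rangle=-\frac{m_{12}^2\,w}{m_\sigma^2}\sim\frac{\Lambda_I^4}{\Lambda_U^3}. \tag{20}$$

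### 2.4 The electroweak scale to all orders

We use the large mass expansion theorem [14]. In dimensional regularization with minimal subtraction, the expansion of light-field amplitudes in inverse heavy masses is reproduced, at each loop order, by a local theory of the light fields. Its additional vertices come from graphs that contain heavy lines and are irreducible with respect to light lines, Taylor expanded in their external momenta and in the small parameters $a,b,c$.

The only scale left in these graphs is $\Lambda_U$. A light operator ${\cal O}$ of dimension $d$ therefore receives the coefficient

$$C_{\cal O}=\sum_{i,j,k\ge0}a^ib^jc^k\,\Lambda_U^{\,4-d-2(i+j+k)}\,C_{ijk}. \tag{21}$$

At each loop order, $C_{ijk}$ is a polynomial in the dimensionless couplings and in $\ln(\Lambda_U/\mu)$, with coefficients depending on $M_S/M_\Sigma$.

Three facts restrict this sum.

1. Heavy lines attach to light ones only through $a$ or $c$, so $(i,k)\ne(0,0)$.
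2. The parities $P_S$ and $P_\Sigma$ require $i+j$ and $j+k$ to be even. Hence $i,j,k$ are all even or all odd.
3. The operator must have the sign $(-1)^i$ under $P_s$ and the sign $(-1)^k$ under the generator of $Z_4$.

Only two classes of operators survive. Those invariant under both symmetries start at order $a^2$ or $c^2$. Those odd under both start at order $abc$. Up to logarithms,

$$C_{\rm even}=O(\epsilon^4\Lambda_U^{4-d}),\qquad C_{\rm odd}=O(\epsilon^6\Lambda_U^{4-d}). \tag{22}$$

The possibilities are listed below.

| $d$ | Operators | Induced coefficient |
|---|---|---|
| 1 | $s,\ \sigma$ | $0$ |
| 2 | $\Phi^\dagger\Phi,\ s^2,\ \sigma^2$ | $O(\Lambda_{EW}^2)$ |
| 2 | $s\sigma$ | $O(\epsilon^2\Lambda_{EW}^2)$ |
| 3 | scalar cubics, $Nn,\ NN,\ nn$ | $0$ |
| $\ge4$ | even | $O(\epsilon^4\Lambda_{EW}^{4-d})$ or smaller |
| $\ge4$ | odd | $O(\epsilon^6\Lambda_{EW}^{4-d})$ or smaller |

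The zeros arise because each of those operators is odd under exactly one of $P_s$ and $Z_4$.

Up to relative corrections of order $\epsilon^4$, the low-energy theory is thus the light sector with four mass parameters, none larger than $\Lambda_{EW}^2$. Its own loops cannot bring back a power of $\Lambda_U$. Since the minimum (19) is non-degenerate, it shifts order by order by amounts of order $\Lambda_{EW}$.

**Result 3.** *In the model (14), in the region (18), $v$ and the Higgs boson mass equal $\Lambda_I^2/\Lambda_U$ times a function of dimensionless parameters and logarithms, at every loop order and up to relative corrections of order $\epsilon^4$.*

The sign that triggers the breaking does not depend on the details of the heavy sector. At zeroth order in the light couplings, and to all orders in $W_U$,

$$m_1^2=a^2\int\frac{dt}{t}\,\rho_S(t)>0,$$

where $\rho_S\ge0$ is the spectral density of $S$.

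As an illustration we compute the analogue of Eq. (3). Let $u$ be the squared mass of $s$ in a $\Phi$ background. The part of the one-loop potential proportional to $a^2$ is

$$-\frac{a^2}{2}\int\frac{d^4p}{(2\pi)^4}\frac1{(p^2+u)(p^2+M_S^2)} .$$

Its term linear in $u$ is ultraviolet convergent:

$$\frac{a^2u}{2}\int\frac{d^4p}{(2\pi)^4}\frac1{p^4(p^2+M_S^2)}\ \longrightarrow\ \frac{m_1^2\,u}{32\pi^2}\Big(\ln\frac{M_S^2}{\mu^2}-1\Big). \tag{23}$$

Here $\mu$ regulates the infrared, and its dependence cancels against the loops of the low-energy theory. For $s$ we have $u=-2\lambda r^2\Phi^\dagger\Phi$, and for $\sigma$ the corresponding quantity is $2\kappa_2\Phi^\dagger\Phi$. Hence

$$m_\Phi^2(\mu)=\frac1{16\pi^2}\Big[-\lambda r^2m_1^2\Big(\ln\frac{M_S^2}{\mu^2}-1\Big)+\kappa_2m_2^2\Big(\ln\frac{M_\Sigma^2}{\mu^2}-1\Big)\Big]. \tag{24}$$

The factor $\Lambda_U^2$ of Eq. (3) has been replaced by $\Lambda_I^4/\Lambda_U^2$.

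## 3. Neutrino masses

By Result 1, the right-handed neutrinos that couple to $\Phi$ cannot obtain superheavy masses as they do in [1]. The second step of the seesaw must take place in the scalar sector, and Eq. (20) supplies it.

The most general new Yukawa couplings of the model are

$$-{\cal L}_\nu=\ell\,Y_D\,\Phi N+s\,NY_sn+\tfrac12\sigma\,nY_nn+\tfrac12\sigma\,NY_NN+{\rm h.c.} \tag{25}$$

In the basis $(\nu,N,n)$ they give the inverse seesaw matrix [15]

$$\begin{pmatrix}0&m_D&0\\ m_D^T&Y_N\langle\sigma\rangle&M_N\\ 0&M_N^T&Y_n\langle\sigma\rangle\end{pmatrix},\qquad m_D=\frac{Y_Dv}{\sqrt2},\quad M_N=Y_sw . \tag{26}$$

For $\langle\sigma\rangle=0$ the massless states satisfy $N=0$ and $n=-\Theta\nu$, with $\Theta=M_N^{-1}m_D^T$. Projecting onto these states gives, at leading order in $\Theta$,

$$m_\nu=\Theta^TY_n\Theta\,\langle\sigma\rangle=-\Theta^TY_n\Theta\;\frac{abc\,w}{M_S^2M_\Sigma^2\,m_\sigma^2}\sim\Theta^2\,Y_n\,\frac{\Lambda_I^4}{\Lambda_U^3}. \tag{27}$$

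The matrix $\Theta$ is a ratio of couplings and does not scale with $\epsilon$. Since $Y_n$ is an arbitrary symmetric matrix, any pattern of masses and mixings can be accommodated.

This scaling is also stable. If the odd operators of Section 2.4 are dropped, the low-energy theory and its vacuum both preserve $Z_4$, which forbids Majorana masses. Every contribution to $m_\nu$ therefore contains an odd operator. In units of $\Lambda_{EW}$, the operator $s\sigma$ has a coefficient of order $\epsilon^2$, and all the other odd operators are of order $\epsilon^6$ or smaller.

**Result 4.** *At every loop order, $m_\nu$ equals $\Lambda_I^4/\Lambda_U^3$ times a function of dimensionless parameters and logarithms, up to relative corrections of order $\epsilon^4$. The tree-level term is Eq. (27).*

As an example, take $M_S=M_\Sigma=10^{11.5}$ GeV, $a=b=(10^7\ {\rm GeV})^2$ and $c^2=0.4\,a^2$, with

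$$\lambda=0.13,\quad r=0.246,\quad\lambda_s=\lambda_\sigma=0.1,\quad\kappa_1=0.08,\quad\kappa_2=0.01 .$$

The conditions (18) hold. The tree-level formulae give $w=1$ TeV and $v=246$ GeV. The scalars have masses near 125, 200 and 450 GeV, the $h$–$s$ mixing angle is 0.02, and $|\langle\sigma\rangle|\simeq1.6$ keV.

With $Y_s=Y_n=0.3$ and $Y_D=0.017$, one finds $M_N=300$ GeV, $\Theta\simeq0.01$ and $|m_\nu|\simeq0.05$ eV. At $\mu=m_1$, each term of Eq. (24) is below 3% of $\lambda v^2$. None of these couplings is much smaller than $10^{-2}$, although the heavy fields lie nine orders of magnitude above the EW scale. This point is an illustration and not a fit to data.

Dirac neutrinos can be obtained with the same heavy sector by using a neutrinophilic doublet [16]. Replace $N,n$ by three fields $\nu^c$, add a light doublet $\Phi'$, and impose lepton number. Replace $Z_4$ by a parity $P_\sigma$ under which $\sigma$ is odd, and let $\Phi'$ and $\nu^c$ be odd under both $P_s$ and $P_\sigma$. The allowed terms then include

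$$\lambda'\,s\sigma\,(\Phi^\dagger\Phi'+{\rm h.c.})+\big(\ell\,Y'\Phi'\nu^c+{\rm h.c.}\big). \tag{28}$$

The selection rules of Section 2.4 carry over. The new mass terms $\Phi'^\dagger\Phi'$ and $\Phi^\dagger\Phi'$ are even and odd, respectively, and there is still no operator of dimension one or three.

Choose the quartic couplings so that $P_\sigma$ is unbroken at $m_{12}^2=0$. Write the real neutral component of $\Phi'$ as $h'/\sqrt2$, with squared mass $m'^2$. The relevant terms of the potential are

$$\tfrac12m_\sigma^2\sigma^2+\tfrac12m'^2h'^2+\lambda'wv\,\sigma h'+m_{12}^2w\,\sigma .$$

Minimizing them gives

$$m_\nu^D=\frac{Y'}{\sqrt2}\,\frac{\lambda'w^2v\,m_{12}^2}{m_\sigma^2m'^2-\lambda'^2w^2v^2}\sim Y'\lambda'\,\frac{\Lambda_I^4}{\Lambda_U^3}. \tag{29}$$

An unbroken $P_\sigma$ forbids this mass, so Results 3 and 4 hold here as well. There is now no factor $\Theta^2$. With couplings of order one and $\Lambda_{EW}\sim1$ TeV, sub-eV masses correspond to $\Lambda_U\sim10^{16}$ GeV, as in [1].

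## 4. Embedding the seesaw Higgs mechanism

Result 1 restricts the completions suggested in [1]. Within the class of closed models, $\Lambda_U$ cannot be the scale at which a heavy scalar breaks a unified group acting on $\Phi$, because the two scalars would share gauge bosons. Nor can $a$ arise as $\langle\eta\rangle^2$ from a quartic coupling $\eta^2sS$. The scale $\Lambda_I$ must enter as a soft parameter, and the fields at $\Lambda_U$ must form a hidden sector.

Gravity couples the two sectors in any case. Its effect was estimated in [8] as

$$\delta m_\Phi^2\sim\frac{y_t^2}{(16\pi^2)^3}\frac{\Lambda_U^6}{M_{Pl}^4}, \tag{30}$$

which is harmless for $\Lambda_U\lesssim10^{14}$ GeV. This estimate is not part of our proofs. The Majorana example lies well below the limit. The Dirac model respects it for $Y'\lambda'\lesssim10^{-2}$, whereas $\Lambda_U\sim10^{16}$ GeV would require an additional assumption about gravity. The large-field behaviour of the running quartic couplings is, as in the SM, a separate question that we have not studied.

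The condensate of $s$ breaks an exact discrete symmetry and would produce domain walls. The degeneracy can be lifted without a new scale. Add a heavy real singlet $T$, with its own parity broken by the soft terms $\Lambda_I^3T+\Lambda_I^2TS$. The counting of Section 2.4 then gives linear terms of order $\epsilon\Lambda_{EW}^3\,s$ and $\epsilon^3\Lambda_{EW}^3\,\sigma$. These split the two vacua, while changing $v$ and $m_\nu$ only by a relative amount of order $\epsilon$.

## 5. Summary

We have studied the radiative stability of the seesaw Higgs mechanism, which was left open in [1]. There are two main outcomes.

1. **The structure of a stable seesaw is fixed.** In any closed model without a Higgs mass term, light and heavy scalars can couple directly only through the bilinear mixing of gauge singlets. For singlet extensions of the SM the conditions we found are necessary and sufficient. They require a light singlet, and they show that $\Lambda_I^2/\Lambda_U$ is the lowest scale that the mechanism can induce.

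2. **Both seesaw relations can hold to all orders.** The models presented here have no mass parameter below $\Lambda_I$ and no dimensionless coupling that shrinks with the hierarchy. They give $v\sim\Lambda_I^2/\Lambda_U$ and $m_\nu\sim\Lambda_I^4/\Lambda_U^3$ at every loop order, for Majorana or Dirac neutrinos, with no Higgs mass counterterm and no cancellation.

The necessity theorem does not cover supersymmetric theories, or theories in which the Higgs doublet has a mass term that is cancelled dynamically, as happens for a pseudo-Goldstone boson.

Finally, the stable mechanism can be tested. The model of [1] is indistinguishable from the SM at colliders, whereas the models found here contain a singlet that mixes with the Higgs boson, together with further new scalars near the TeV scale. The Majorana version also contains pseudo-Dirac neutral leptons in the same mass range.
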